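\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{statement}{Main result}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\pol}{\mathcal{A}}
\newcommand{\visc}{\mathcal{V}}
\newcommand{\vfix}{\mathcal{V}_{\mathrm{fix}}}
\newcommand{\vfree}{\mathcal{V}_{\mathrm{free}}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\Sym}{\mathrm{Sym}_0}
\newcommand{\SO}{\mathrm{SO}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\textbf{\large Intrinsic viscosity of rigid particles of arbitrary shape:\\ two-sided bounds via electrostatic potentials}}
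\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an arbitrary compact particle in $\R^d$ with $d\ge2$, we prove that the ratio of the intrinsic viscosity to the intrinsic conductivity lies between two positive absolute constants. Douglas and Garboczi conjectured that this ratio is nearly independent of shape, with a value close to $0.79$ in $\R^3$. We show that in $\R^3$ it always lies between $5/7$ and $40$. The upper bound comes from incompressible flows built out of electrostatic potentials, whose energy is controlled by the Alt--Caffarelli--Friedman formula. For connected particles in the plane the ratio lies between $1$ and $3$, and we find all such particles for which it takes the proposed value $1$.
\end{abstract}

\section{Introduction}

Relations between different transport coefficients are useful in the study of suspensions, because they allow a hard boundary value problem to be replaced by an easier one. Two such relations connect Stokes flow with electrostatics. Hubbard and Douglas \cite{HD} estimated the translational friction of a particle by its capacity. Douglas and Garboczi \cite{DG} estimated the viscosity of a dilute suspension by the electric polarizability of its particles. In this paper we prove that the second relation holds for all shapes up to explicit constants.

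The setting is the following. Disperse randomly oriented rigid copies of a body $K$ in a fluid, at a small volume fraction $\phi$. The viscosity is multiplied by $1+[\eta]\phi+o(\phi)$. If the copies are perfect conductors in a conducting medium, the conductivity is multiplied by $1+[\sigma]\phi+o(\phi)$. The numbers $[\eta]$ and $[\sigma]$ are the intrinsic viscosity and the intrinsic conductivity of $K$. For a ball in $\R^3$ they take the values $5/2$ and $3$ found by Einstein and Maxwell. To include plates and fractals we multiply by the volume $|K|$, and consider:
\begin{description}
\item[$\pol(K)$] the mean polarizability, equal to $|K|[\sigma]$;
\item[$\visc(K)$] the zero-shear viscosity coefficient of Brownian particles, equal to $|K|[\eta]$;
\item[$\vfix(K)$] the same coefficient for particles that are prevented from rotating.
\end{description}

Douglas and Garboczi conjectured that $[\eta]/[\sigma]$ is, to a good approximation, independent of shape. It should then stay near its value $(d+2)/(2d)$ for a ball in $\R^d$. Their exact and numerical examples in $\R^3$ lie within about five percent of $0.79$. The relation is the basis of the random-walk method for computing intrinsic viscosities \cite{MDG,MD}, which is applied to polymers and other irregular bodies. To our knowledge, it has not been shown that the ratio is even bounded over all shapes.

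The closest rigorous work is that of Blawzdziewicz, Wajnryb, Given and Hubbard \cite{BWGH}. They bound the translational friction from below by the capacity, using the equilibrium charge as a trial force. Our lower bound adapts their idea. An upper bound needs trial velocities. In compressible elasticity one can use electrostatic potentials as trial displacements, a familiar device in the theory of composites (see \cite{Milton}), but the resulting estimate blows up in the incompressible limit. Correcting the divergence outside $K$ by the usual methods costs a constant that depends on the geometry of $K$. We avoid this correction by using Wronskians of potentials, which are already divergence-free.

Our results can be summarized as follows.

\begin{statement}
Let $K$ be any compact subset of $\R^d$, $d\ge2$. Put $C_2=61$, and $C_d=40$ for $d\ge3$. Then
\begin{align*}
\visc(K)&\ge\frac{(d-1)(d+2)}{2(d^2-2)}\,\pol(K) &&(\text{Theorem \ref{thm:lower}}),\\
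\visc(K)&\le\vfix(K)\le C_d\,\pol(K) &&(\text{Theorem \ref{thm:upper}}).
\end{align*}
In particular, every particle of positive volume in $\R^3$ satisfies
\[
\tfrac57\,[\sigma]\le[\eta]\le40\,[\sigma].
\]
If $K\subset\R^2$ is connected and has more than one point, then $\pol(K)\le\visc(K)\le3\pol(K)$. In that case $\visc(K)=\pol(K)$ if and only if the exterior conformal map of $K$ has the form $c\zeta+c_0+c_1\zeta^{-1}+c_2\zeta^{-2}$ (Theorem \ref{thm:plane}).
\end{statement}

The constant $5/7$ is within ten percent of the empirical value. The constant $40$ is far above the reported ratios, and we do not prove the five percent accuracy suggested by the computations.

Section \ref{sec:prelim} defines the three quantities and collects the facts we need about potentials. Sections \ref{sec:lower} and \ref{sec:upper} prove the two bounds, and Section \ref{sec:plane} treats the plane.

\section{Preliminaries and Notation}\label{sec:prelim}

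\subsection{Conventions}

Throughout, $K$ is a nonempty compact subset of $\R^d$ with $d\ge2$. It need not be connected, but it always represents one rigid body and one conductor. Accordingly, a function is \emph{constant near $K$} if it takes a single value on some neighborhood of $K$. Integrals with no indicated domain or measure are Lebesgue integrals over $\R^d$. We fix $\chi\in C_c^\infty(\R^d)$ equal to $1$ on an open ball containing $K$.

Matrices carry the norm $|L|^2=\tr(LL^T)$. We identify vector fields with $1$-forms, so that $|du|^2=\sum_{i<j}(\partial_iu_j-\partial_ju_i)^2$ and $|a\wedge b|\le|a||b|$. If $\nabla u\in L^2$, the Plancherel theorem gives
\begin{equation}\label{eq:divcurl}
\int|\nabla u|^2=\int|du|^2+\int(\dv u)^2 .
\end{equation}

\paragraph{Averages over orientations.}
Let $\Sym$ be the space of real symmetric trace-free matrices. Its dimension is $N=(d-1)(d+2)/2$. We fix $E\in\Sym$ with $|E|=1$, write $E_R=R^TER$, and let $dR$ be the Haar probability measure on $\SO(d)$. This group acts irreducibly on the real space $\Sym$. Hence, for each quadratic form $Q$ on $\Sym$,
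\begin{equation}\label{eq:schur}
\int Q(E_R)\,dR=\frac{\tr Q}{N}.
\end{equation}
The same holds for averages over $\mathrm{O}(d)$. The average of $E_R^2$ is a rotation-invariant symmetric matrix of trace one, so
\begin{equation}\label{eq:avg1}
\int E_R^2\,dR=\frac1d\,I.
\end{equation}
For $y,\theta\in\R^d$ with $|\theta|=1$, the trace of the form $F\mapsto(\theta\cdot Fy)^2$ is the squared norm of the projection of $\theta\otimes y$ onto $\Sym$. Therefore
\begin{equation}\label{eq:avg2}
\int(\theta\cdot E_Ry)^2\,dR=\frac1N\left[\frac{|y|^2}{2}+\Big(\frac12-\frac1d\Big)(\theta\cdot y)^2\right].
\end{equation}

\subsection{Potentials and flows}

We define the electrostatic and hydrodynamic responses by their minimum principles, which require no regularity of $K$.

\paragraph{Polarizability.}
A function $\psi\in C_c^\infty(\R^d)$ is \emph{admissible for $e\in\R^d$} if $\psi-e\cdot x$ is constant near $K$. Put
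\[
\alpha_K(e)=\inf\Big\{\int|\nabla\psi|^2:\ \psi\text{ admissible for }e\Big\}.
\]
The free constant expresses that the conductor carries no net charge.

\begin{lem}\label{lem:potential}
There are functions $\varphi_e\in H^1_{\mathrm{loc}}(\R^d)$, with $\nabla\varphi_e\in L^2$ linear in $e$, and a positive semidefinite symmetric matrix $\alpha$, such that
\[
\alpha_K(e)=\int|\nabla\varphi_e|^2=e\cdot\alpha e .
\]
The field $\nabla\varphi_e$ is an $L^2$-limit of gradients of functions admissible for $e$. If $\psi$ is admissible for $e'$, then
\begin{equation}\label{eq:orth}
\int\nabla\varphi_e\cdot\nabla\psi=e\cdot\alpha e' .
\end{equation}
\end{lem}

\begin{proof}
Let $\mathcal N$ be the $L^2$-closure of the gradients of functions admissible for $0$. The gradients of functions admissible for $e$ are dense in $\nabla(\chi\,e\cdot x)+\mathcal N$. The element of least norm in this affine space is the orthogonal projection of $\nabla(\chi\,e\cdot x)$ onto $\mathcal N^\perp$. It is a gradient $\nabla\varphi_e$, and it is linear in $e$. Define $\alpha$ by $e\cdot\alpha e'=\int\nabla\varphi_e\cdot\nabla\varphi_{e'}$. Then \eqref{eq:orth} holds because $\nabla\psi-\nabla\varphi_{e'}\in\mathcal N$.
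\end{proof}

We write $\varphi_j=\varphi_{e_j}$ and define
\[
\pol(K)=\frac1d\tr\alpha .
\]

\begin{lem}\label{lem:smooth}
Let $K$ be the closure of a bounded open set with smooth boundary. The additive constant in $\varphi_e$ can be chosen so that $v_e=e\cdot x-\varphi_e$ vanishes on $K$. Then $v_e$ is linear in $e$ and Lipschitz on $\R^d$. It is harmonic in $\R^d\setminus K$ and smooth up to the boundary of that set. Moreover, there is $b\in\R^d$ such that
\begin{equation}\label{eq:decay}
\nabla^j\big(v_e-e\cdot(x-b)\big)=O(|x|^{1-d-j})\qquad(|x|\to\infty,\ j\ge0).
\end{equation}
\end{lem}

\begin{proof}
Add constants to the approximating functions of Lemma \ref{lem:potential} so that they equal $e\cdot x$ on $K$. Since $|K|>0$, they converge in $H^1_{\mathrm{loc}}$ by the Poincar\'e inequality. This gives the normalization and the linearity. By \eqref{eq:orth} with $\psi\in C_c^\infty(\R^d\setminus K)$, the function $v_e$ is harmonic outside $K$. It has zero trace on $\partial K$, so it is smooth up to the boundary.

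Expand $\varphi_e$ in spherical harmonics outside a large ball. Positive powers of $|x|$ do not occur, because $\nabla\varphi_e\in L^2$. The fundamental solution does not occur either, because \eqref{eq:orth} with $\psi=\chi$ shows that the flux of $\nabla\varphi_e$ through large spheres is zero. This proves \eqref{eq:decay}. In particular, $\nabla v_e$ is bounded.
\end{proof}

\paragraph{Viscosity.}
Let $L$ be a trace-free matrix. A field $w\in C_c^\infty(\R^d;\R^d)$ is \emph{admissible for $L$} if $\dv w=0$ and $w-Lx$ is constant near $K$. Thus $Lx-w$ is an incompressible flow that equals $Lx$ far away and is a translation on $K$. The least additional dissipation caused by the body, at unit viscosity, is
\[
\St_K(L)=\inf\Big\{\int|\nabla w|^2:\ w\text{ admissible for }L\Big\}.
\]
One admissible field, linear in $L$, has the components
\[
\frac1d\sum_j\partial_j\Big[\chi\,\big((Lx)_ix_j-(Lx)_jx_i\big)\Big].
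\]
The projection argument of Lemma \ref{lem:potential} then shows that $\St_K$ is a nonnegative quadratic form.

A particle with orientation $R$ sees the strain $E_R$ in its own frame. If it also rotates, an antisymmetric matrix $W(R)$ is added to this strain. We call a square integrable map $W$ from $\SO(d)$ to the antisymmetric matrices \emph{stationary} if it is divergence-free on $\SO(d)$, that is,
\begin{equation}\label{eq:stationary}
\int\frac{d}{ds}\Big|_{s=0}G\big(Re^{sW(R)}\big)\,dR=0\qquad\text{for all }G\in C^\infty(\SO(d)).
\end{equation}

\begin{defn}\label{def:visc}
The viscosity coefficients of $K$ are
\[
\visc(K)=\frac12\inf_{W\text{ stationary}}\int\St_K\big(E_R+W(R)\big)\,dR,
\qquad
\vfix(K)=\frac12\int\St_K(E_R)\,dR .
\]
We define $\vfree(K)$ in the same way as $\visc(K)$, but without the constraint \eqref{eq:stationary}.
\end{defn}

Clearly $\vfree\le\visc\le\vfix$. Each of the three expressions is a rotation-invariant quadratic form in $E$, so none depends on the choice of the unit matrix $E$.

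\begin{rem}
Definition \ref{def:visc} is the minimum-dissipation form of the usual zero-shear viscosity. See \cite{Rallison,HB} for the theory of rigid Brownian particles, and \cite{Fixman,Doi} for variational formulations. Condition \eqref{eq:stationary} is the steady continuity equation for the distribution of orientations, to first order in the strain. The Euler--Lagrange equation says that the hydrodynamic torque is a gradient on $\SO(d)$, so that it can be balanced by the Brownian torque. The quantity $\vfree$ describes torque-free particles with uniformly distributed orientations and omits the Brownian stress. For a ball in $\R^3$, all three equal $\frac52|K|$, while $\pol=3|K|$.
\end{rem}

\paragraph{The monotonicity formula.}
The following theorem of Alt, Caffarelli and Friedman is the reason our upper bound does not depend on the shape.

\begin{thm}[{\cite[Lemma 5.1]{ACF}; see also \cite[Ch.~2]{PSU}}]\label{thm:ACF}
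Let $z_1,z_2$ be nonnegative continuous subharmonic functions on $\R^d$, with $z_1z_2=0$ and $z_1(x_0)=z_2(x_0)=0$. Then
\[
\Theta(r)=\prod_{i=1}^2\frac1{r^2}\int_{B_r(x_0)}\frac{|\nabla z_i|^2}{|x-x_0|^{d-2}}\,dx
\]
is nondecreasing in $r>0$.
\end{thm}

\section{Lower bound for the viscosity}\label{sec:lower}

In this section we use the charges induced by uniform electric fields as trial forces, in the spirit of \cite{BWGH}. These forces exert a torque. The torque turns out to be a gradient on $\SO(d)$, so on average it does no work against a stationary $W$.

\begin{thm}\label{thm:lower}
Every compact $K\subset\R^d$ satisfies
\[
\visc(K)\ge\frac{(d-1)(d+2)}{2(d^2-2)}\,\pol(K).
\]
\end{thm}

\begin{proof}
We use the unitary Fourier transform and put $\theta=\xi/|\xi|$. Define $\Phi\in L^2(\R^d;\C^d)$ by $\widehat{\nabla\varphi_j}=\theta\,\Phi_j$, so that $\int|\Phi|^2=d\pol(K)$.

Let $w$ be admissible for $L$, and define $\Psi$ by $\widehat{\nabla w_i}=\theta\,\Psi_i$. The component $w_i$ is admissible for the $i$-th row of $L$. For $F\in\Sym$, equation \eqref{eq:orth} therefore gives
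\[
\tr(F\alpha L^T)=\sum_{i,j}F_{ij}\int\nabla\varphi_j\cdot\nabla w_i=\re\int F\Phi\cdot\overline\Psi .
\]
Since $\dv w=0$, we have $\theta\cdot\Psi=0$. We may thus replace $F\Phi$ by its component orthogonal to $\theta$. Expanding a square and taking the infimum over $w$, we obtain for all real $t$
\begin{equation}\label{eq:dual}
\St_K(L)\ge2t\,\tr(F\alpha L^T)-t^2\int\big(|F\Phi|^2-|\theta\cdot F\Phi|^2\big).
\end{equation}

Take $F=E_R$ and $L=E_R+W(R)$ with $W$ stationary, and average over $R$. By \eqref{eq:avg1}, the average of $\tr(E_R\alpha E_R)$ is $\pol(K)$. For $G(R)=\tr(E_R\alpha)$ and antisymmetric $W$ we have
\[
\frac{d}{ds}\Big|_{s=0}G(Re^{sW})=\tr\big((E_RW-WE_R)\alpha\big)=2\tr(E_R\alpha W^T).
\]
Hence the term containing $W(R)$ has average zero, by \eqref{eq:stationary}.

Next, apply \eqref{eq:avg1} and \eqref{eq:avg2} to the real and imaginary parts of $\Phi(\xi)$. Since $\frac12-\frac1d\ge0$, the average of the last integral in \eqref{eq:dual} is at most
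\[
\Big(\frac1d-\frac1{2N}\Big)\int|\Phi|^2=\gamma\,\pol(K),\qquad\gamma=\frac{d^2-2}{(d-1)(d+2)}.
\]
Thus $2\visc(K)\ge(2t-\gamma t^2)\pol(K)$. The choice $t=1/\gamma$ proves the theorem.
\end{proof}

\section{Upper bound for the viscosity}\label{sec:upper}

This section is devoted to the reverse inequality.

\begin{thm}\label{thm:upper}
Every compact $K\subset\R^d$ satisfies $\vfix(K)\le\frac{352}{9}\pol(K)$ if $d\ge3$, and $\vfix(K)\le\frac{544}{9}\pol(K)$ if $d=2$.
\end{thm}

The proof has three steps. We first bound the gradient of $v_e$ on its zero set. We then use this bound to estimate a flow that vanishes on $K$ and is asymptotic to a rigid rotation. Finally we stretch one coordinate, which turns the rotation into a linear flow with nonzero strain.

\subsection{Rotational flows}

The field $\nabla v_e$ can be arbitrarily large near a sharp tip of the conductor. The next lemma shows that this never happens at points outside $K$ where $v_e=0$. Using Theorem \ref{thm:ACF} to bound a gradient on a zero set goes back to \cite{ACF}.

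\begin{lem}\label{lem:nodal}
Let $K$ be as in Lemma \ref{lem:smooth} and let $|e|=1$. If $x_0\notin K$ and $v_e(x_0)=0$, then $|\nabla v_e(x_0)|\le1$.
\end{lem}

\begin{proof}
We may assume that $p=\nabla v_e(x_0)$ is not zero. The functions $v_e^\pm=\max(\pm v_e,0)$ are continuous, and they are harmonic where they are positive. Hence they are subharmonic on $\R^d$, and Theorem \ref{thm:ACF} applies. With $z_r(y)=v_e(x_0+ry)/r$ we have
\[
\Theta(r)=\prod_\pm\int_{B_1\cap\{\pm z_r>0\}}|\nabla z_r|^2\,|y|^{2-d}\,dy .
\]
The gradients $\nabla z_r$ are uniformly bounded. As $r\to0$, we have $z_r(y)\to p\cdot y$ and $\nabla z_r(y)\to p$. As $r\to\infty$, equation \eqref{eq:decay} gives $z_r(y)\to e\cdot y$ and $\nabla z_r(y)\to e$ for $y\ne0$. Put $\kappa=\frac12\int_{B_1}|y|^{2-d}dy$. By dominated convergence and monotonicity,
\[
\kappa^2|p|^4=\lim_{r\to0}\Theta(r)\le\lim_{r\to\infty}\Theta(r)=\kappa^2 .\qedhere
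\]
\end{proof}

\begin{thm}\label{thm:rotation}
Let $Jx=x_1e_2-x_2e_1$. Every compact $K\subset\R^d$ satisfies
\[
\St_K(J)\le8\big(\alpha_K(e_1)+\alpha_K(e_2)\big).
\]
\end{thm}

\begin{proof}
Fix $\varepsilon>0$. For $j=1,2$, choose $\psi_j$ admissible for $e_j$ with $\int|\nabla\psi_j|^2\le\alpha_K(e_j)+\varepsilon$. Both functions $\psi_j-x_j$ are constant on some open set $U\supset K$. Let $K'\subset U$ be the closure of a smooth bounded open set containing $K$. Then $\alpha_{K'}(e_j)\le\alpha_K(e_j)+\varepsilon$. In the rest of the proof, $\varphi_e$, $v_e$ and $b$ belong to $K'$, and $v_j=v_{e_j}$.

Consider the Wronskian
\[
w=v_1\nabla v_2-v_2\nabla v_1 .
\]
It vanishes on $K'$. Outside $K'$ it is smooth up to the boundary, with boundary value zero. Hence it is locally Lipschitz on $\R^d$. Outside $K'$ we have $\dv w=v_1\Delta v_2-v_2\Delta v_1=0$, so $\dv w=0$ on $\R^d$.

Put $u=J(x-b)-w$. This field is divergence-free, and $u-Jx$ is constant on $K'$. By \eqref{eq:decay}, $|u|+|x||\nabla u|=O(|x|^{1-d})$. The approximation Lemma \ref{lem:approx} in the appendix and \eqref{eq:divcurl} give
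\begin{equation}\label{eq:vorticity}
\St_K(J)\le\int|\nabla u|^2=\int|du|^2=4\int|dx_1\wedge dx_2-dv_1\wedge dv_2|^2 .
\end{equation}

We estimate the last integrand at a fixed point $x\notin\partial K'$. The map $e\mapsto v_e(x)$ is linear, so it vanishes at some unit vector $n$ in the span of $e_1$ and $e_2$. Choose a unit vector $m$ in this span, orthogonal to $n$, with $m\wedge n=e_1\wedge e_2$. Then $dv_1\wedge dv_2=dv_m\wedge dv_n$. Since $dv_e=e-d\varphi_e$, we find
\[
dx_1\wedge dx_2-dv_1\wedge dv_2=m\wedge d\varphi_n+d\varphi_m\wedge dv_n .
\]
At the point $x$ we have $|dv_n|\le1$. This is Lemma \ref{lem:nodal} if $x\notin K'$, and $dv_n=0$ in the interior of $K'$. Thus the integrand at $x$ is at most
\[
\big(|\nabla\varphi_n|+|\nabla\varphi_m|\big)^2\le2\big(|\nabla\varphi_m|^2+|\nabla\varphi_n|^2\big)=2\big(|\nabla\varphi_1|^2+|\nabla\varphi_2|^2\big).
\]
Inserting this into \eqref{eq:vorticity} gives $\St_K(J)\le8(\alpha_{K'}(e_1)+\alpha_{K'}(e_2))$. Now let $\varepsilon\to0$.
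\end{proof}

\subsection{Straining flows}

Since Theorem \ref{thm:rotation} holds for every compact set, we may apply it to a linear image of $K$.

\begin{lem}\label{lem:stretch}
Let $Lx=-2x_2e_1+\frac12x_1e_2$, and let $\varphi_1,\varphi_2$ be the potentials of $K$. Then
\begin{equation}\label{eq:stretch}
\St_K(L)\le8\int\big(|\nabla\varphi_1|^2+3|\partial_1\varphi_1|^2\big)+32\int\big(|\nabla\varphi_2|^2+3|\partial_1\varphi_2|^2\big).
\end{equation}
\end{lem}

\begin{proof}
Let $A=\mathrm{diag}(2,1,\dots,1)$ and $\widetilde K=A^{-1}K$. Then $L=AJA^{-1}$. If $u$ is admissible for $J$ and $\widetilde K$, then $w(x)=Au(A^{-1}x)$ is admissible for $L$ and $K$. We have $|A(\nabla u)A^{-1}|\le2|\nabla u|$ and $\det A=2$. Together with Theorem \ref{thm:rotation}, this gives
\[
\St_K(L)\le8\,\St_{\widetilde K}(J)\le64\big(\alpha_{\widetilde K}(e_1)+\alpha_{\widetilde K}(e_2)\big).
\]
Let $\psi_j$ be admissible for $e_j$ and $K$. Then $\frac12\psi_1(Ay)$ and $\psi_2(Ay)$ are admissible for $e_1$ and $e_2$, respectively, relative to $\widetilde K$. A change of variables yields
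\[
\alpha_{\widetilde K}(e_1)\le\frac18\int\big(|\nabla\psi_1|^2+3|\partial_1\psi_1|^2\big),\qquad
\alpha_{\widetilde K}(e_2)\le\frac12\int\big(|\nabla\psi_2|^2+3|\partial_1\psi_2|^2\big).
\]
It remains to let $\nabla\psi_j\to\nabla\varphi_j$ in $L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Lemma \ref{lem:stretch} holds in every orthonormal frame $(e_1,\dots,e_d)$. We keep $K$ fixed and average over all frames. Let $p$ and $r$ be the averages of $\int|\partial_1\varphi_1|^2$ and $\int|\partial_1\varphi_2|^2$. The average of $\int|\nabla\varphi_j|^2$ is $\pol(K)$. The Haar measure on frames is invariant under permutations of the frame vectors, so
\begin{equation}\label{eq:pr}
p+(d-1)r=\pol(K).
\end{equation}
By \eqref{eq:stretch}, the average of $\St_K(L)$ is at most $40\pol(K)+24p+96r$.

Exchanging $e_1$ and $e_2$ turns $L$ into $L^T$, so $\St_K(L^T)$ has the same average. The matrix $F=\frac12(L+L^T)$ lies in $\Sym$ and has $|F|^2=9/8$. By convexity, $\St_K(F)\le\frac12(\St_K(L)+\St_K(L^T))$. By \eqref{eq:schur}, the average of $\St_K(F)$ is $2|F|^2\vfix(K)$. Therefore
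\[
\tfrac94\,\vfix(K)\le40\pol(K)+24p+96r .
\]
By \eqref{eq:pr}, the right side is at most $88\pol(K)$ if $d\ge3$, and at most $136\pol(K)$ if $d=2$.
\end{proof}

The comparison persists when the Brownian stress is omitted.

\begin{cor}
Every compact $K\subset\R^d$ satisfies $\pol(K)/(d+2)\le\vfree(K)\le C_d\,\pol(K)$.
\end{cor}

\begin{proof}
The upper bound follows from Theorem \ref{thm:upper}. For the lower bound, use coordinates in which $\alpha$ is diagonal. Each component of a field admissible for $L$ is admissible for the corresponding row of $L$. Hence $\St_K(L)\ge\tr(L\alpha L^T)\ge\sum_j\alpha_{jj}L_{jj}^2$. For $L=E_R+W$, the diagonal entries do not depend on $W$. By \eqref{eq:avg2}, each of their squares has average $2/(d(d+2))$. Thus $2\vfree(K)\ge2\pol(K)/(d+2)$.
\end{proof}

\section{Special case---the plane}\label{sec:plane}

For $d=2$ the relation of Douglas and Garboczi reads $[\eta]\approx[\sigma]$, and Theorem \ref{thm:lower} gives $[\eta]\ge[\sigma]$. In this section we find the connected particles for which equality holds, and we improve the upper bound for them.

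We identify $\R^2$ with $\C$. Let $K$ be compact and connected, with more than one point, and let $\Omega$ be the unbounded component of its complement. Let
\[
f(\zeta)=c\zeta+c_0+\sum_{m\ge1}c_m\zeta^{-m}\qquad(c>0)
\]
be the conformal map of $\{|\zeta|>1\}$ onto $\Omega$, and let $g$ be its inverse.

\begin{thm}\label{thm:plane}
We have $\pol(K)\le\visc(K)\le3\pol(K)$. Moreover, $\visc(K)=\pol(K)$ if and only if $c_m=0$ for all $m\ge3$.
\end{thm}

Thus equality holds for ellipses, segments and the deltoid. It fails for the square, whose map is $\zeta-\frac16\zeta^{-3}+\cdots$ up to a similarity. The proof pairs analytic functions without complex conjugation, as in the theory of the Friedrichs operator \cite{PuSh}.

Both $\pol$ and $\visc$ scale like an area, so we assume from now on that $c=1$. We need two lemmas. The first is classical \cite{PS}.

\begin{lem}\label{lem:planeA}
$\pol(K)=2\pi$.
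\end{lem}

\begin{proof}
For $r>1$, let $K_r$ be the complement of $f(\{|\zeta|>r\})$. For a unit vector $e\in\C$, the function $\re(\bar eg-er^2/g)$ vanishes on $\partial K_r$ and differs from $e\cdot x$ by a bounded function. Hence it is the potential $v_e$ of $K_r$. It follows that $\varphi_e=\mathrm{const}+\re(\beta/z)+O(|z|^{-2})$, with $\beta=\bar ec_1+er^2$. Equation \eqref{eq:orth} with $\psi=\chi\,e\cdot x$ and Green's formula give $\alpha_{K_r}(e)=2\pi\re(\bar e\beta)$. Averaging over $e=1,i$, we get $\pol(K_r)=2\pi r^2$.

Every neighborhood of $\C\setminus\Omega$ contains some $K_r$, so $\alpha_{K_r}\to\alpha_{\C\setminus\Omega}$ as $r\downarrow1$. Finally, $\alpha_{\C\setminus\Omega}=\alpha_K$. Indeed, an admissible function for $K$ may be replaced on the bounded components of $\C\setminus K$ by the affine function that it equals near $K$. By Dirichlet's principle, this does not increase its energy.
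\end{proof}

For $|e|=1$, let $q_e(z)=\frac12\re(ez^2)$, and let $s(e)$ be the value of $\St_K$ on the linear field $\nabla^\perp q_e$. The fields $\nabla^\perp q_1$ and $\nabla^\perp q_i$ are given by orthogonal elements of $\Sym$ of squared norm $2$. On $\SO(2)$, a stationary $W$ is constant and $E_R$ has mean zero, so the infimum in Definition \ref{def:visc} is attained at $W=0$. By \eqref{eq:schur},
\begin{equation}\label{eq:planeV}
\visc(K)=\vfix(K)=\tfrac18\big(s(1)+s(i)\big).
\end{equation}

Let $\mathcal H$ be the space of real harmonic functions in $L^2(\Omega)$. Each $h\in\mathcal H$ has an expansion $h=\re(a(h)z^{-2})+O(|z|^{-3})$ at infinity, because terms that decay more slowly are not square integrable.

\begin{lem}\label{lem:planeS}
For $|e|=1$,
\begin{equation}\label{eq:sup}
s(e)=\sup_{h\in\mathcal H\setminus\{0\}}\frac{\big(2\pi\re(e\,a(h))\big)^2}{\|h\|^2}.
\end{equation}
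\end{lem}

\begin{proof}
Write admissible fields as $\nabla^\perp\psi$. Since $K$ is connected, $s(e)$ is the infimum of $\int(\Delta\psi)^2$ over all $\psi\in C_c^\infty(\C)$ that equal $q_e+\ell$ near $K$ for some affine function $\ell$. We may replace $\psi$ by the harmonic function $q_e+\ell$ on $\C\setminus\Omega$, and so assume that $\Delta\psi=0$ there.

Let $h\in\mathcal H$. The function $\psi-q_e-\ell$ vanishes near $\partial\Omega$, so Green's formula gives
\begin{equation}\label{eq:green}
\int_\Omega h\,\Delta\psi=\lim_{r\to\infty}\int_{|z|=r}\big((q_e+\ell)\,\partial_rh-h\,\partial_r(q_e+\ell)\big)\,|dz|=-2\pi\re(e\,a(h)).
\end{equation}
By the Cauchy--Schwarz inequality, $s(e)$ is at least the supremum in \eqref{eq:sup}.

Conversely, let $\psi_n$ be a minimizing sequence. By the parallelogram law, $\Delta\psi_n$ converges in $L^2(\Omega)$ to some $\omega$ with $\|\omega\|^2=s(e)$. By minimality, $\omega$ is orthogonal to the Laplacians of functions in $C_c^\infty(\Omega)$. Hence $\omega\in\mathcal H$ by Weyl's lemma. Taking $h=\omega$ and $\psi=\psi_n$ in \eqref{eq:green}, and passing to the limit, we get $\|\omega\|^2=-2\pi\re(e\,a(\omega))$. So $s(e)$ is at most the supremum.
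\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
The first inequality is Theorem \ref{thm:lower}. For $h\in\mathcal H$, write
\[
h\circ f=\re\sum_{n\ge2}a_n\zeta^{-n},\qquad a_2=a(h).
\]
L\"owner's distortion theorem states that $|f'(\zeta)|\ge1-|\zeta|^{-2}$ for every univalent map $f(\zeta)=\zeta+O(1)$ of $\{|\zeta|>1\}$; see \cite{Loewner} or \cite[Ch.~4]{Duren}. With Parseval's identity on circles, it gives
\[
\|h\|^2=\int_{|\zeta|>1}(h\circ f)^2|f'|^2\ge\pi|a_2|^2\int_1^\infty r^{-3}(1-r^{-2})^2\,dr=\frac\pi6|a_2|^2 .
\]
Thus $s(e)\le24\pi$ by \eqref{eq:sup}. By \eqref{eq:planeV} and Lemma \ref{lem:planeA}, $\visc(K)\le6\pi=3\pol(K)$.

We turn to the case of equality. Put $k=g'/g^2$, so that $k=z^{-2}+O(|z|^{-3})$ and $\int_\Omega|k|^2=\pi$. The functions $h_1=\re k$ and $h_i=\im k$ belong to $\mathcal H$. They satisfy $a(h_e)=\bar e$ and $\|h_1\|^2+\|h_i\|^2=\pi$. Using them in \eqref{eq:sup}, we find
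\[
s(1)+s(i)\ge4\pi^2\big(\|h_1\|^{-2}+\|h_i\|^{-2}\big)\ge16\pi .
\]
By \eqref{eq:planeV}, $\visc(K)=\pol(K)$ holds exactly when both inequalities are equalities. This means that $\|h_e\|^2=\pi/2$ and that $h_e$ attains the supremum in \eqref{eq:sup}, for $e=1$ and $e=i$. Equivalently, $\int_\Omega hh_e=\frac\pi2\re(e\,a(h))$ for both values of $e$ and all $h\in\mathcal H$. These are the real and imaginary parts of the condition
\begin{equation}\label{eq:equality}
\int_\Omega hk=\frac\pi2\,\overline{a(h)}\qquad\text{for all }h\in\mathcal H .
\end{equation}

Since $hk\in L^1(\Omega)$, we may change variables and integrate first over circles. This gives
\begin{equation}\label{eq:pairing}
\int_\Omega hk=\int_{|\zeta|>1}(h\circ f)\,\zeta^{-2}\,\overline{f'}=\frac\pi2\Big(\bar a_2-\sum_{m\ge3}\bar c_m\,a_{m-1}\Big)
\end{equation}
whenever the last sum has finitely many nonzero terms. If $c_m=0$ for all $m\ge3$, then \eqref{eq:equality} follows. Conversely, suppose that \eqref{eq:equality} holds, and let $m\ge3$. The function $h=\re g^{1-m}$ is bounded and is $O(|z|^{-2})$, so it belongs to $\mathcal H$. Comparing \eqref{eq:equality} with \eqref{eq:pairing} for this $h$ gives $c_m=0$.
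\end{proof}

\appendix
\section{Appendix}

The flow constructed in the proof of Theorem \ref{thm:rotation} is neither smooth nor compactly supported. The following standard approximation shows that it can still be used as a trial field. The divergence is corrected only on a distant annulus, so the geometry of $K$ does not enter.

\begin{lem}\label{lem:approx}
Let $u\in H^1_{\mathrm{loc}}(\R^d;\R^d)$ be divergence-free, and let $u-Lx$ be constant near $K$. If $|u|+|x||\nabla u|=O(|x|^{1-d})$ at infinity, then $\St_K(L)\le\int|\nabla u|^2$.
\end{lem}

\begin{proof}
Let $\tau\in C_c^\infty(B_2)$ be equal to $1$ near $\overline{B_1}$, and put $\tau_\rho(x)=\tau(x/\rho)$ for large $\rho$. The function $\dv(\tau_\rho u)=u\cdot\nabla\tau_\rho$ has integral zero and is supported in the annulus $D_\rho=\{\rho<|x|<2\rho\}$. Its $L^2$-norm is $O(\rho^{-d/2})$.

By Bogovskii's theorem \cite[Thm.~III.3.1]{Galdi}, each mean-zero function $F\in L^2(D_\rho)$ is the divergence of a field in $H^1_0(D_\rho;\R^d)$ whose gradient has $L^2$-norm at most $C\|F\|_{L^2}$. By scaling, $C$ does not depend on $\rho$. Let $y_\rho$ be such a field for $F=u\cdot\nabla\tau_\rho$, and put $u_\rho=\tau_\rho u-y_\rho$. Then $u_\rho$ is divergence-free, has compact support, and equals $u$ near $K$. Moreover, $\|\nabla u_\rho-\nabla u\|_{L^2}=O(\rho^{-d/2})$.

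Convolve $u_\rho$ with a nonnegative radial mollifier of small support. This preserves the divergence constraint and affine functions, and it does not increase the $L^2$-norm of the gradient. The result is admissible for $L$. Hence $\St_K(L)\le\int|\nabla u_\rho|^2$, and the lemma follows as $\rho\to\infty$.
\end{proof}

\end{document}
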